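# Beĭlinson's formula for $L(f,2)$ by summation over pairs of lattice vectors

Claude

*Autonomous unpublished manuscript*

# Introduction

Beĭlinson's conjectures predict that the value at $s=2$ of the $L$-function of an elliptic curve, or of a modular form of weight 2, is a regulator. The main theorem of Brunault's thesis [3] is an exact formula of this kind on $X_1(N)$. We give a short proof of it, in the most general form stated there. We then deduce the formulas of [3] for $L(f,2)$ in terms of cycles.

Let $\mathcal H$ be the upper half-plane, with variable $z=x+iy$, and put $e(t)=e^{2\pi it}$. For $f=\sum a_ne(nz)\in S_2(\Gamma_1(N))$ and $\alpha:\mathbf Z/M\mathbf Z\to\mathbf C$, set
$$\omega_f=2\pi i f(z)\,dz,\qquad L(f,\alpha,s)=\sum_{n\ge1}\frac{a_n\alpha(n)}{n^s},\qquad \widehat\alpha(a)=\sum_{b \bmod M}\alpha(b)\,e(-ab/M).$$
The function $L(f,\alpha,s)$ extends holomorphically to $\mathbf C$. Throughout, $M$ divides $N$. We assume $N\geq4$, since otherwise $f=0$. The group $\Gamma_1(N)$ then acts freely on $\mathcal H$, and we write $Y=\Gamma_1(N)\backslash\mathcal H$.

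### 0.1. Brunault's form of Beĭlinson's theorem

For $a\in\mathbf Z/M\mathbf Z$ and real $s>1$, consider the Eisenstein series
$$E^M_a(s)=\sum_{\substack{m\equiv0,\ n\equiv a\ (M)\\ (m,n)\ne(0,0)}}\frac{y^s}{|mz+n|^{2s}},\qquad E^{M,*}_a=\lim_{s\to1^+}\Big(E_a^M(s)-\frac{\pi}{M^2(s-1)}\Big).$$
We omit the superscript $M$ when $M=N$. For $l:\mathbf Z/M\mathbf Z\to\mathbf C$, put $E_l(s)=\sum_a l(a)E_a^M(s)$, and define $E_l^*$ likewise. For functions $F,G$ on $Y$, put
$$R_f(F,G)=\int_Y F\,\omega_f\wedge\overline\partial G.$$

When $l$ has sum zero, Kronecker's second limit formula [14] gives a modular unit $u_l\in\mathcal O^*(Y)\otimes\mathbf C$ with $\log|u_l|=E_l^*/\pi$. The regulator of a symbol of two such units is, by definition,
$$\langle r_N(\{u_l,u_m\}),f\rangle=R_f(\log|u_l|,\log|u_m|)=\pi^{-2}R_f(E_l^*,E_m^*).$$
We write $\tau(\chi)=\sum_{a \bmod N}\chi(a)e(a/N)$ for the Gauss sum of a character modulo $N$.

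**Theorem 1** ([3, Théorèmes 4, 72 and 81]). *Let $f\in S_2(\Gamma_1(N))$ be a newform of character $\psi$. Let $\chi$ and $\varepsilon$ be even Dirichlet characters modulo $M$ and $N$ respectively. Then*
$$R_f(E^*_\varepsilon,E^*_{\widehat\chi})=\begin{cases}-\pi i\,\dfrac{\varphi(N)}{M}\,L(f,2)L(f,\chi,1)&\text{if }\varepsilon=\psi\chi,\\[2mm] 0&\text{otherwise.}\end{cases}\tag{1}$$
*In particular, if $\chi$ is even, primitive modulo $N$ and different from $\overline\psi$, then*
$$L(f,2)L(f,\chi,1)=\frac{N\pi i}{\varphi(N)}\,\tau(\chi)\,\big\langle r_N(\{u_{\psi\chi},u_{\overline\chi}\}),f\big\rangle.\tag{2}$$

### 0.2. Generalisation to arbitrary cusp forms

Characters and eigenforms play no part in our computation, which proves the following statement directly.

**Theorem 2.** *For every $f\in S_2(\Gamma_1(N))$ and every even function $\alpha:\mathbf Z/M\mathbf Z\to\mathbf C$,*
$$R_f(E_1^*,E^*_{\widehat\alpha})=-\frac{\pi i}{M}\sum_{n\ge1}\frac{L(T_nf,\alpha,1)}{n^2}.\tag{3}$$

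*Remarks.*

1. For a newform, the sum in (3) is $L(f,2)L(f,\alpha,1)$.
2. When $\alpha$ is a character, (3) is the Hecke algebra identity [3, Théorème 74], evaluated at $f$. Remarks 75 and 76 of [3] ask for a direct proof of that identity and for its extension to all even $\alpha$.
3. Our contribution is the proof. For another Hecke-equivariant regulator formula, see Kato [8, Theorem 2.6].

### 0.3. Cycles and elliptic curves

Put $\eta(F,G)=F(\partial-\overline\partial)G-G(\partial-\overline\partial)F$, and abbreviate $\eta(E_l^*,E_m^*)$ to $\eta(l,m)$. Let $\rho=e^{\pi i/3}$. Let $\mathcal X_N$ be the set of elements of order $N$ in $(\mathbf Z/N\mathbf Z)^2$. For $x=(u,v)\in\mathcal X_N$, choose $g_x\in\mathrm{SL}_2(\mathbf Z)$ with bottom row $x$ modulo $N$, and set
$$\xi_f(x)=-\frac1{2\pi}\int_{g_x0}^{g_x\infty}\omega_f,\qquad x^c=(-u,v),\qquad \xi_f^+(x)=\frac{\xi_f(x)+\xi_f(x^c)}2.$$

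**Theorem 3** ([3, Théorème 3]). *Let $f$ be a newform of character $\psi$, and $\chi\neq\overline\psi$ an even character modulo $N$. Then, integrating along geodesics,*
$$L(f,2)L(f,\chi,1)=\frac{Ni}4\sum_{x\in\mathcal X_N}\xi_f^+(x)\int_{g_x\rho}^{g_x\rho^2}\eta(1,\widehat\chi).\tag{4}$$

**Theorem 4** (compare [3, Théorème 1]). *Let $E/\mathbf Q$ be an elliptic curve of prime conductor $p$, whose functional equation has sign $-w(E)$. Put $g_v=\left(\begin{smallmatrix}0&-1\\1&v\end{smallmatrix}\right)$. For every even nontrivial character $\chi$ modulo $p$,*
$$L(E,2)L(E,\chi,1)=\frac{i\,p\,w(E)\,\tau(\chi)}{8\pi(p-1)}\sum_{\chi'}c_{\chi,\chi'}L(E,\chi',1),\tag{5}$$
*where $\chi'$ runs over the even nontrivial characters modulo $p$ and*
$$c_{\chi,\chi'}=\tau(\overline{\chi'})\sum_{v=1}^{p-1}\chi'(v)\int_{g_v\rho}^{g_v\rho^2}\eta(\chi,\overline\chi).$$

*Remark.* The formula printed in [3] has the opposite sign. Remark 9 locates the discrepancy, which does not affect Theorems 1–3.

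### 0.4. The Rankin–Selberg method and double unfolding

The proofs of Theorem 1 and its variants that we know follow Beĭlinson [1] in using the Rankin–Selberg method: see [3, §3.2], [4], [8], [12] and [2, §2]. One Eisenstein series is unfolded and the other is expanded in a Fourier series. The resulting convolution is factored prime by prime, a Dirichlet $L$-function is cancelled, and the identity is continued analytically to the required point. The Rogers–Zudilin method [5] also starts from Fourier expansions. It computes integrals of $\eta$ along paths, in terms of products of Eisenstein series of weight 1.

We use none of these steps. We give both Eisenstein series the same parameter $s$, and expand $F\,dG-G\,dF$ as a sum over pairs of lattice vectors. Proportional pairs cancel identically. Every other pair contributes the integral of $\omega_f$ between two cusps, and the pairs of determinant $nM$ make up the operator $T_n$. Thus $L(f,\chi,1)$ appears as a period, and $L(f,2)$ as its defining series.

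Several ingredients come from earlier work.

- Khuri-Makdisi and Raji [9, Propositions 2.2 and 2.5] unfold two Eisenstein series of positive weights simultaneously. They rotate a contour, and for equal parameters obtain a sum of periods.
- Diamantis and O'Sullivan [6] group a sum of matrices by determinant to obtain Hecke operators, at level one, with additive twists allowed.
- The forms $\sin^{2s}\theta\,d\theta$ attached to a geodesic go back to Kudla and Millson [10]. See Falliero [7] for geodesics joining two cusps.

We adapt these ideas to the regulator, where the weights are $0$ and $2$. Two observations make the argument short. Antisymmetrisation removes the singular matrices and reduces the archimedean factor to $\int_0^\pi\sin^2\theta\,d\theta$. The congruences defining $E_1$ and $E_a^M$ are exactly those defining $T_n$ on $\Gamma_1(N)$, so primes dividing $N$ need no separate treatment. No result of these papers, or of [3], is used in the proofs.

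### 0.5. Plan

Section 1 collects standard facts and settles convergence. Section 2 contains the computation and proves Theorem 2. Section 3 deduces Theorem 1. Sections 4 and 5 derive Theorems 3 and 4, following the outline of [3, §§3.5–3.6].

# 1. Background on cusp forms and Eisenstein series

Let $\Delta_n$ be the set of integer $2\times2$ matrices of determinant $n$ whose first column is $\equiv\binom10 \pmod N$. For all $n\geq1$, the Hecke operator $T_n$ is given by [13, Chapter 3]
$$\omega_{T_nf}=\sum_{\delta\in\Gamma_1(N)\backslash\Delta_n}\delta^*\omega_f.\tag{6}$$
The series $\sum n^{-2}T_nf$ converges absolutely. Indeed, finitely many coefficients $a_k$ determine a cusp form, we have $a_k(T_nf)=a_n(T_kf)$, and $L(T_kf,s)$ converges absolutely for $s>3/2$.

Taking the Mellin transform of $\sum a_n\alpha(n)e(nz)=\frac1M\sum_a\widehat\alpha(a)f(z+a/M)$ gives the usual formula
$$L(f,\alpha,1)=-\frac1M\sum_{a\bmod M}\widehat\alpha(a)\int_{a/M}^\infty\omega_f.\tag{7}$$

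*Notation.* For a nonzero real column vector $\lambda=\binom{\lambda_1}{\lambda_2}$, put
$$h_\lambda(z)=\frac y{|\lambda_1-\lambda_2z|^2},\qquad[\lambda]=\frac{\lambda_1}{\lambda_2}\in\mathbf P^1(\mathbf R).$$

Thus $E_a^M(s)=\sum h_\lambda^s$, summed over the nonzero $\lambda\equiv\binom a0\pmod M$. We have
$$h_{g\lambda}(gz)=\frac{h_\lambda(z)}{\det g}\qquad(g\in\mathrm{GL}_2^+(\mathbf R)).\tag{8}$$
By reduction to $\lambda=\binom10$, it follows that $\|dh_\lambda\|=h_\lambda$ for the hyperbolic norm.

For $s>1$, the majorant $S_s=\sum_{\lambda\in\mathbf Z^2-0}h_\lambda^s$ is $\mathrm{SL}_2(\mathbf Z)$-invariant. It is $O(y^s)$ on the standard fundamental domain, where $|\lambda_1-\lambda_2z|^2\ge(\lambda_1^2+\lambda_2^2)/2$. Since $\|\omega_f\|$ decays exponentially at the cusps,
$$\int_Y\|\omega_f\|\,S_s^2\,\frac{dx\,dy}{y^2}<\infty.\tag{9}$$

Let $F,G$ be $C^1$ functions on $Y$ which, with their differentials, grow at most polynomially at the cusps. Stokes' formula gives $\int_Y\omega_f\wedge dG=\int_Y\omega_f\wedge d(FG)=0$. Hence $R_f(F,G)$ is unchanged when constants are added to $F$ and $G$, and
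$$R_f(F,G)=\frac12\int_Y\omega_f\wedge(F\,dG-G\,dF)=-\frac12\int_Y\omega_f\wedge\eta(F,G).\tag{10}$$

The next lemma is classical. We include the proof to justify the passage to the limit under the integral.

**Lemma 5.** *The limit defining $E_a^{M,*}$ holds locally uniformly on $\mathcal H$, together with first derivatives. Moreover*
$$R_f(E_1^*,E_a^{M,*})=\lim_{s\to1^+}R_f\big(E_1(s),E_a^M(s)\big).$$

*Proof.* The quadratic form $\lambda\mapsto1/h_\lambda$ has determinant 1. Write $\pi^{-s}\Gamma(s)h_\lambda^s=\int_0^\infty e^{-\pi t/h_\lambda}t^{s-1}dt$, sum over $\lambda$, and apply Poisson summation in the range $t<1$. This gives
$$\begin{aligned}\frac{\Gamma(s)}{\pi^{s}}E_a^M(s)={}&\frac1{M^2(s-1)}-\frac{\mathbf 1_{M\mid a}}s+\sum_{0\ne\lambda\equiv\binom a0\,(M)}\int_1^\infty e^{-\pi t/h_\lambda}\,t^{s-1}dt\\&+\frac1{M^2}\sum_{\lambda\in\mathbf Z^2-0}e\Big(\frac{a\lambda_2}M\Big)\int_1^\infty e^{-\pi t/(M^2h_\lambda)}\,t^{-s}dt.\end{aligned}$$
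For $1\le s\le2$, each integral and the norm of its differential are at most
$$\int_0^\infty(1+bt/h_\lambda)\,e^{-bt/h_\lambda}\,t\,dt=3h_\lambda^2/b^2,$$
with $b=\pi$ or $\pi/M^2$. So $E_a^M(s)-\pi/(M^2(s-1))$ and its differential extend continuously to $\mathcal H\times[1,2]$, and are $O(S_2)$ uniformly in $s$. Since constants do not affect $R_f$, the last assertion follows from (9) by dominated convergence. □

# 2. Computation of the integral by double unfolding

Fix $s>1$. For $\lambda,\mu\in\mathbf Z^2-0$, put
$$\beta_{\lambda,\mu}=h_\lambda^s\,d(h_\mu^s)-h_\mu^s\,d(h_\lambda^s)=s\,(h_\lambda h_\mu)^s\,d\log\frac{h_\mu}{h_\lambda}.$$
If $\lambda$ and $\mu$ are proportional, then $h_\mu/h_\lambda$ is constant and $\beta_{\lambda,\mu}=0$.

The group $\Gamma_1(N)$ acts freely on the remaining pairs, and $\gamma^*\beta_{\gamma\lambda,\gamma\mu}=\beta_{\lambda,\mu}$ by (8). Moreover $\sum_{\lambda,\mu}\|\beta_{\lambda,\mu}\|\le2sS_s^2$. Hence, for every $\Gamma_1(N)$-stable set $\mathcal P$ of independent pairs,
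$$\int_Y\omega_f\wedge\sum_{(\lambda,\mu)\in\mathcal P}\beta_{\lambda,\mu}=\sum_{(\lambda,\mu)\in\Gamma_1(N)\backslash\mathcal P}\ \int_{\mathcal H}\omega_f\wedge\beta_{\lambda,\mu},\tag{11}$$
and all sums and integrals converge absolutely by (9).

**Lemma 6.** *Put $c(s)=s\int_0^\pi\sin^{2s}\theta\,d\theta$. If $\lambda,\mu$ are independent, then*
$$\frac12\int_{\mathcal H}\omega_f\wedge\beta_{\lambda,\mu}=\frac{i\,c(s)}{|\det(\lambda,\mu)|^{2s}}\int_{[\mu]}^{[\lambda]}\omega_f.$$

*Proof.* Neither side changes when $\mu$ is replaced by $-\mu$. We may therefore assume that the matrix $g$ with columns $\lambda,\mu$ has determinant $D>0$. Write $z=re^{i\theta}$. By (8),
$$h_\lambda(gz)=\frac{r\sin\theta}D,\qquad h_\mu(gz)=\frac{\sin\theta}{Dr},\qquad\text{so}\qquad g^*\beta_{\lambda,\mu}=-\frac{2s}{D^{2s}}\sin^{2s}\theta\,\frac{dr}r.\tag{12}$$
The form $g^*\omega_f$ is a multiple of $dz/z=dr/r+i\,d\theta$, so $g^*\omega_f\wedge dr/r=-i\,g^*\omega_f\wedge d\theta$. Therefore
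$$\frac12\int_{\mathcal H}\omega_f\wedge\beta_{\lambda,\mu}=\frac{is}{D^{2s}}\int_0^\pi\Big(\int_0^{e^{i\theta}\infty}g^*\omega_f\Big)\sin^{2s}\theta\,d\theta.$$
By Cauchy's theorem and the decay of $f$ at the cusps $g0=[\mu]$ and $g\infty=[\lambda]$, the inner integral equals $\int_{[\mu]}^{[\lambda]}\omega_f$ for every $\theta$. □

**Proposition 7.** *For $a\in\mathbf Z$ and $s>1$,*
$$R_f\big(E_1(s),E_a^M(s)\big)=i\,c(s)\sum_{n\ge1}\frac1{(nM)^{2s}}\Big(\int_{a/M}^\infty+\int_{-a/M}^\infty\Big)\omega_{T_nf}.$$

*Proof.* Let $\mathcal P$ be the set of independent pairs with $\lambda\equiv\binom10\pmod N$ and $\mu\equiv\binom a0\pmod M$. By (10), (11) and Lemma 6,
$$R_f\big(E_1(s),E_a^M(s)\big)=i\,c(s)\sum_{\Gamma_1(N)\backslash\mathcal P}\frac1{|\det(\lambda,\mu)|^{2s}}\int_{[\mu]}^{[\lambda]}\omega_f.$$
Since $M$ divides $N$, the condition on $\mu$ says that $\mu=a\lambda+M\nu$ with $\nu\in\mathbf Z^2$. Let $\delta$ be the matrix with columns $\lambda,\nu$. Then
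$$\det(\lambda,\mu)=M\det\delta,\qquad[\lambda]=\delta\infty,\qquad[\mu]=\delta(a/M).$$
So $(\lambda,\mu)\mapsto\delta$ is a $\Gamma_1(N)$-equivariant bijection from the pairs of determinant $nM>0$ onto $\Delta_n$. By (6), the periods attached to their orbits add up to $\int_{a/M}^\infty\omega_{T_nf}$. Replacing $\mu$ by $-\mu$ shows that the pairs of determinant $-nM$ give the same expression with $-a$ in place of $a$. □

*Proof of Theorem 2.* Let $s\to1$ in Proposition 7. Use Lemma 5 on the left, and the absolute convergence of $\sum n^{-2}T_nf$ on the right. As $c(1)=\pi/2$, we get
$$R_f(E_1^*,E_a^{M,*})=\frac{\pi i}{2M^2}\sum_{n\ge1}\frac1{n^2}\Big(\int_{a/M}^\infty+\int_{-a/M}^\infty\Big)\omega_{T_nf}.$$
Multiply by $\widehat\alpha(a)$, which is even in $a$, sum over $a$ modulo $M$, and apply (7). □

# 3. The regulator of two modular units

For $d\in(\mathbf Z/N\mathbf Z)^*$, choose $\gamma_d\in\Gamma_0(N)$ with lower right entry $d$ modulo $N$. By (8), $E_a^{M,*}\circ\gamma_d=E_{ad}^{M,*}$. For $f$ of character $\psi$ and $\chi$ a character modulo $M$, we therefore have
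$$\gamma_d^*\omega_f=\psi(d)\,\omega_f,\qquad E_1^*\circ\gamma_d=E_d^*,\qquad E^*_{\widehat\chi}\circ\gamma_d=\chi(d)\,E^*_{\widehat\chi}.\tag{13}$$

*Proof of Theorem 1.* The change of variables $\gamma_d$ on $Y$, followed by Theorem 2 with $T_nf=a_nf$, gives
$$\psi\chi(d)\,R_f(E_d^*,E^*_{\widehat\chi})=R_f(E_1^*,E^*_{\widehat\chi})=-\frac{\pi i}ML(f,2)L(f,\chi,1).$$
Multiplying by $\varepsilon(d)\overline{\psi\chi}(d)$ and summing over $d$ yields (1).

If $\chi$ is even and primitive modulo $N$, then $\widehat\chi=\tau(\chi)\overline\chi$. If also $\chi\ne\overline\psi$, both $\psi\chi$ and $\overline\chi$ have sum zero, so the two units are defined. Dividing (1) by $\pi^2$ gives (2). □

The same change of variables, applied to any $f$ of character $\psi$, gives the isotypic form [3, Théorème 73].

# 4. Passage to cycles

For a $\Gamma_1(N)$-invariant 1-form $\eta$ on $\mathcal H$, put
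$$P(\eta)=\sum_{x\in\mathcal X_N}\xi_f(x)\int_{g_x\rho}^{g_x\rho^2}\eta.$$
The matrices $g_x$ represent $\Gamma_1(N)\backslash\mathrm{SL}_2(\mathbf Z)$. The matrix $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges $0$ with $\infty$, and $\rho$ with $\rho^2$.

The following lemma is Riemann's bilinear relation for the Farey triangulation. Compare Merel [11, Théorème C] and [3, Théorème 93].

**Lemma 8.** *If $\eta$ is closed and grows at most polynomially at the cusps, then $\int_Y\omega_f\wedge\eta=-\frac\pi2P(\eta)$.*

*Proof.* Let $\mathcal T$ be the ideal triangle with vertices $0,1,\infty$. Its stabiliser in $\mathrm{PSL}_2(\mathbf Z)$ has order 3, fixes $\rho$ and permutes the sides cyclically. As $g$ runs over $\Gamma_1(N)\backslash\mathrm{SL}_2(\mathbf Z)$, the triangles $g\mathcal T$ cover $Y$ six times. Put $\Phi_g(z)=\int_{g\rho}^z\eta$. By Stokes' formula,
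$$6\int_Y\omega_f\wedge\eta=-\sum_g\int_{\partial(g\mathcal T)}\Phi_g\,\omega_f=3\sum_g\int_{g0}^{g\infty}\Phi_g\,\omega_f=\frac32\sum_g\int_{g0}^{g\infty}(\Phi_g-\Phi_{g\sigma})\,\omega_f.$$
Finally, $\Phi_g-\Phi_{g\sigma}$ is the constant $\int_{g\rho}^{g\rho^2}\eta$, and $\int_{g_x0}^{g_x\infty}\omega_f=-2\pi\xi_f(x)$. □

*Proof of Theorem 3.* The form $\eta(h_\lambda^s,h_\mu^s)$ vanishes for proportional vectors. For independent ones, (12) gives
$$g^*\eta(h_\lambda^s,h_\mu^s)=-2is\,D^{-2s}\sin^{2s}\theta\,d\theta,$$
which is closed. Hence $\eta(E_l(s),E_m(s))$ is closed. By Lemma 5, so is $\eta(l,m)$ when $l$ and $m$ have sum zero.

This applies to $l=\psi\chi$ and $m=\widehat\chi$. Combining (1), (10) and Lemma 8, we obtain
$$L(f,2)L(f,\chi,1)=\frac{Ni}{4\varphi(N)}\,P\big(\eta(\psi\chi,\widehat\chi)\big).\tag{14}$$

Since $\xi_f(dx)=\psi(d)\xi_f(x)$, every invariant form satisfies $P(\eta)=\psi(d)P(\gamma_d^*\eta)$. By (13), it follows that $P(\eta(1,\widehat\chi))=\psi\chi(d)P(\eta(d,\widehat\chi))$. Summing over $d$ shows that the right side of (14) equals $\frac{Ni}4P(\eta(1,\widehat\chi))$.

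The reflection $z\mapsto-\overline z$ fixes each $E_a^*$ and exchanges $\partial$ with $\overline\partial$, so it changes the sign of $\eta(l,m)$. Modulo $\Gamma_1(N)$, it carries the path from $g_x\rho$ to $g_x\rho^2$ to the reverse of the path attached to $x^c$. The integrals attached to $x$ and $x^c$ are therefore equal, and we may replace $\xi_f$ by $\xi_f^+$. □

# 5. Elliptic curves of prime conductor

*Proof of Theorem 4.* Let $f\in S_2(\Gamma_0(p))$ be the newform attached to $E$ by the modularity theorem. The involution $W:z\mapsto-1/(pz)$ satisfies $W^*\omega_f=w(E)\omega_f$. The form $\eta_\chi=\eta(\chi,\overline\chi)$ is $\Gamma_0(p)$-invariant. For $v\in\mathbf F_p$, put
$$J(v)=\int_{g_v\rho}^{g_v\rho^2}\eta_\chi.$$
The reflection above gives $J(-v)=J(v)$. Right multiplication by $\sigma$ gives $J(-1/v)=-J(v)$ for $v\neq0$, whence $\sum_{v\ne0}J(v)=0$.

We claim that $J(0)=0$. Since $g_vz=\sigma(z+v)$ and $\rho=\rho^2+1$,
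$$J(0)=\sum_{v=0}^{p-1}J(v)=-\int_{\rho^2}^{\rho^2+p}\sigma^*\eta_\chi.$$
Replace $\eta_\chi$ in this integral by $\eta(E_\chi(s),E_{\overline\chi}(s))$ with $s>1$. The integrand is closed and $p$-periodic, so we may move the path to any height $y$. As $\chi(0)=0$, the two series composed with $\sigma$ involve only vectors with $\lambda_2\ne0$. Comparison with an integral gives $\sum_{\lambda_2\ne0}h_\lambda^s=O(y^{1-s})$. The integral thus tends to $0$ as $y\to\infty$, and so vanishes. Letting $s\to1$ proves the claim.

The identity and the $g_v$ represent $\Gamma_0(p)\backslash\mathrm{SL}_2(\mathbf Z)$, and the integral attached to the identity is $-J(0)=0$. So (14), with $\widehat\chi=\tau(\chi)\overline\chi$, becomes
$$L(E,2)L(E,\chi,1)=\frac{ip\,\tau(\chi)}4\sum_{v=1}^{p-1}\xi_f(1,v)J(v).\tag{15}$$

Now $W$ sends $v/p$ and $\infty$ to $g_v0$ and $g_v\infty$. Hence $\xi_f(1,v)=-\frac{w(E)}{2\pi}\int_{v/p}^\infty\omega_f$. For $\chi'$ even and nontrivial, (7) and $\tau(\chi')\tau(\overline{\chi'})=p$ then give
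$$\sum_{v=1}^{p-1}\overline{\chi'}(v)\,\xi_f(1,v)=\frac{w(E)}{2\pi}\,\tau(\overline{\chi'})\,L(E,\chi',1).\tag{16}$$
On $\mathbf F_p^*$, the function $J$ is even with sum zero. Therefore
$$J(v)=\frac1{p-1}\sum_{\chi'}\overline{\chi'}(v)\sum_{u=1}^{p-1}\chi'(u)J(u),$$
with $\chi'$ even and nontrivial. Substituting this in (15) and using (16) gives (5). □

*Remark 9.* Formula (15) agrees with [3, (3.144)], and (16) agrees with [3, (3.130) and (3.135)]. By (16), the even part of the expression in [3, (3.145)] is $\xi_f^+(1,x)$. The proof of [3, Théorème 1] applies it to the class $(x,1)$. Since $\xi_f^+(x,1)=-\xi_f^+(1,x)$, this accounts for the difference in sign.

# 6. Questions and perspectives

Proposition 7 matches the terms of a regulator with the Hecke translates of one modular symbol. Does the same antisymmetrisation compute the regulators of Beĭlinson's Eisenstein symbols in higher weight? Is there a $p$-adic counterpart leading to the formula of [2]? We have not pursued either question.
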